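\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathds 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Optimisation of the total population size with moving resources: sharp asymptotics and fragmentation in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of placing resources so as to maximise a population governed by the logistic-diffusive equation has mostly been studied at equilibrium. We let the resources move, keep the usual constraints at every instant, and maximise the long-time average of the population. In dimensions one, two and three, for scarce resources and small diffusivity, every equilibrium turns out to be suboptimal by a power of the resource density $m_0$. We find the order of the true optimum in every dimension, and its exact asymptotics in the plane. There, the largest mean density is equivalent to $\sqrt{32\pi/\kappa}\,\sqrt{m_0}/\log(1/m_0)$, with $\kappa$ given by Bessel functions, whereas no equilibrium exceeds $Cm_0\log^2(1/m_0)$. We also prove that nearly optimal planar strategies consist of discs of prescribed radius, and we find the sharp rate at which resources must be relocated.
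\end{abstract}

\section{Introduction}
This article is about the \emph{optimal location of resources} in spatial ecology. For the total population size, the equilibrium version of this problem is now well studied. In particular, Mazari, Nadin and Privat \cite{MNP22} proved that its solutions are bang-bang and that they fragment in space as the diffusivity decreases. We ask whether the best way to use a given amount of resources is an equilibrium in the first place. Our results are of two kinds.
\begin{itemize}
\item We compute the largest population that scarce, movable resources can sustain. In every physical dimension it exceeds the best equilibrium by an unbounded factor.
\item In the plane, we describe the strategies that approach this value. They are made of small discs, and they exhibit a \emph{fragmentation in time} whose rate we determine.
\end{itemize}

\subsection{Model and statement of the problems}
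\paragraph{Statement of the problems.}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $\mu>0$ the diffusivity and $m_0\in(0,1)$ the mean density of resources. Set
\[
\mathcal M(\Omega)=\Big\{m\in L^\infty(\Omega):\ 0\le m\le1,\ \fint_\Omega m=m_0\Big\}.
\]
For $m\in\mathcal M(\Omega)$, let $\theta_{m,\mu}$ be the positive solution of $\mu\Delta\theta+\theta(m-\theta)=0$ with Neumann boundary conditions. The problem studied in \cite{Lou08,NY,MNP20,MNP22} is
\begin{equation}\tag{$P_\mu$}\label{P}
\cS_\mu(m_0)=\max_{m\in\mathcal M(\Omega)}\fint_\Omega\theta_{m,\mu}.
\end{equation}
A \emph{strategy} is a measurable function $m(t,x)$ with $m(t,\cdot)\in\mathcal M(\Omega)$ for a.e.\ $t>0$. Thus resources can be moved, but neither stored nor borrowed. Fix an initial datum $\theta_0\le1$ with $\inf\theta_0>0$. The population solves
\[
\partial_t\theta-\mu\Delta\theta=\theta(m-\theta)\ \text{ in }(0,\infty)\times\Omega,\qquad \partial_\nu\theta=0\ \text{ on }\partial\Omega,\qquad\theta(0)=\theta_0,
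\]
so that $0<\theta\le1$. We consider
\begin{equation}\tag{$Q_\mu$}\label{Q}
\cD_\mu(m_0)=\sup_m J_\mu(m),\qquad J_\mu(m)=\limsup_{T\to\infty}\frac1T\int_0^T\fint_\Omega\theta .
\end{equation}
If $m$ does not depend on time, then $\theta(t)\to\theta_{m,\mu}$. Hence $\cD_\mu\ge\cS_\mu$.

\paragraph{The properties under consideration.}
\begin{enumerate}
\item \textsf{Is it best to keep the resources still?} For the other classical criterion, the growth rate of a small population, the answer is yes. Indeed, by the energy inequality, the $L^2$ norm of a solution of the linearised equation never grows faster than the best steady distribution allows. For the population size, a positive answer would be a form of the \emph{turnpike property} \cite{TZ}, and would justify the reduction to \eqref{P}.
\item \textsf{How large can the population be, and what achieves it?} In dimension one, Bai, He and Li \cite{BHL} proved Ni's conjecture that $\int\theta_{m,\mu}\le3\int m$. One would like such laws for \eqref{Q}, above all in the plane, together with the geometry of good strategies.
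\end{enumerate}

\subsection{Main results}
We work in the fragmentation regime $\mu\to0$, which is also that of large habitats, and write
\[
\underline\cD=\liminf_{\mu\to0}\cD_\mu,\qquad\overline\cD=\limsup_{\mu\to0}\cD_\mu,\qquad\overline\cS=\limsup_{\mu\to0}\cS_\mu .
\]

\subsubsection{The optimal population size}
For $0\le V\in L^1\cap L^\infty(\R^d)$, the growth rate produced by $V$ is
\[
\lambda(V)=\sup_{\|\zeta\|_{L^2(\R^d)}=1}\int_{\R^d}\big(V\zeta^2-|\nabla\zeta|^2\big)\ \ge0 .
\]
In the plane, define
\begin{equation}\label{kappa}
\kappa=\min_{R>0}\frac{\pi R^2}{\lambda(\one_{B_R})},
\end{equation}
and let $\mathcal R$ be the set of minimising radii. Here $\lambda(\one_{B_R})$ is the largest root in $(0,1)$ of
\[
\sqrt{1-\lambda}\,J_1(R\sqrt{1-\lambda})\,K_0(R\sqrt\lambda)=\sqrt\lambda\,K_1(R\sqrt\lambda)\,J_0(R\sqrt{1-\lambda}).
\]

\begin{theorem}\label{T1}
Let $d=2$. As $m_0\to0$,
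\[
\underline\cD(m_0)\sim\overline\cD(m_0)\sim\sqrt{\frac{32\pi}{\kappa}}\ \frac{\sqrt{m_0}}{\log(1/m_0)} .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $d\ne2$. There are $c,C>0$, depending only on $d$, such that $c\,\Xi\le\underline\cD(m_0)\le\overline\cD(m_0)\le C\,\Xi$ for small $m_0$, where
\[
\Xi=\Big(\frac{m_0}{\log(1/m_0)}\Big)^{2/3}\ \text{ if }d=1,\qquad\Xi=\sqrt{m_0}\ \text{ if }d\ge3 .
\]
\end{theorem}

In both theorems the lower bound is achieved by time-periodic strategies. Equilibria do far worse.

\begin{theorem}\label{T3}
For small $m_0$,
\[
\overline\cS(m_0)\le\begin{cases}3m_0&\text{if }d=1,\\ Cm_0\log^2(1/m_0)&\text{if }d=2,\\ Cm_0^{2/3}&\text{if }d=3.\end{cases}
\]
Consequently, if $d\le3$ and $m_0$ and then $\mu$ are small enough, $\cS_\mu\le Cm_0^{1/6}\cD_\mu$.
\end{theorem}

The case $d=1$ of the first assertion is the theorem of \cite{BHL}. By Theorem \ref{T2}, their bound $3$ has no finite analogue for time-periodic resources, even under the constraint $m\le1$. Theorem \ref{T3} also rules out the steady turnpike property: over long horizons, an optimal population cannot stay close to an equilibrium for most of the time.

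\begin{remark}
The upper bounds are uniform in $\theta_0$. If $\Omega$ is an orthotope, even reflections turn a strategy for $\mu$ into a strategy for $\mu/k^2$, for any integer $k\ge 1$. The upper bounds then hold for every $\mu>0$.
\end{remark}

\begin{remark}[Origin of the planar law]
Take $\mu=1$, and suppose that the density is close to a small constant $b$ almost everywhere. Put $\cL=\log(1/b)$. A disc of optimal radius raises the density locally from $b$ to order one, at a space-time cost $\kappa\cL$. It is then removed. Competition erodes the resulting colony while it spreads, and a mass $8\pi/\cL$ reaches the background. With $n$ such pulses per unit of area and time, $m_0=n\kappa\cL$ and $b^2=8\pi n/\cL$. This is the formula of Theorem \ref{T1}. The difficulty is to show that nothing does better, although a pulse placed near an earlier one is much cheaper than $\kappa\cL$. In dimension $d\ge3$ such clustering does pay: we remove the logarithm by firing pulses along a Cantor-like set of times.
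\end{remark}

\subsubsection{Shape and fragmentation in time of good strategies}
Let $d=2$. Denote by $\mathcal P_\mu$ the set of finite sums of characteristic functions of discs with radii in $\sqrt\mu\,\mathcal R$. Define the \emph{relocation rate} of a strategy by
\[
\mathcal V(m)=\limsup_{T\to\infty}\frac{|\partial_tm|\big((0,T)\times\Omega\big)}{T|\Omega|},
\]
with $\mathcal V(m)=\infty$ if $\partial_tm$ is not a measure.

\begin{theorem}\label{T4}
Let $d=2$ and $\eta\in(0,1)$. There are $\e,c,m_*>0$ such that the following holds for every $m_0<m_*$, every sufficiently small $\mu$ and every strategy $m$.
\begin{itemize}
\item[(i)] If $J_\mu(m)\ge(1-\e)\cD_\mu(m_0)$, then
\[
\liminf_{T\to\infty}\frac1T\int_0^T\operatorname{dist}_{L^1(\Omega)}\big(m(t),\mathcal P_\mu\big)\,dt\le\eta\,m_0|\Omega| .
\]
\item[(ii)] If $J_\mu(m)\ge\eta\,\cD_\mu(m_0)$, then $\mathcal V(m)\ge c\,m_0/\log(1/m_0)$.
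\end{itemize}
The rate in (ii) is sharp: some strategy satisfies both $J_\mu(m)\ge\eta\,\cD_\mu(m_0)$ and $\mathcal V(m)\le Cm_0/\log(1/m_0)$.
\end{theorem}

So, to obtain any fixed fraction of the optimum, the whole stock of resources must be moved on average once every $O(\log(1/m_0))$ units of time. This is a counterpart in time of the spatial estimate $\|m\|_{BV}\gtrsim\mu^{-1/2}$ of \cite{MNP22}.

\subsection{Bibliographical comments on \eqref{P} and \eqref{Q}}
\paragraph{The equilibrium problem.}
Lou \cite{Lou06} showed that heterogeneity increases the population at equilibrium, and posed \eqref{P} in \cite{Lou08}. The bang-bang property is proved in \cite{NY,MNP20} under additional assumptions and in \cite{MNP22} in general. Spatial fragmentation is the subject of \cite{MRB21,MNP22}. More recent works treat the one-dimensional problem with a small total resource \cite{HL} and the regularity of optimal sets \cite{FMP}. Without the bound $m\le1$, the ratio of population to resources is unbounded when $d\ge2$ \cite{IK,HK}.

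\paragraph{Time-dependent resources.}
Bang-bang properties for parabolic bilinear problems are obtained in \cite{Maz}. A turnpike property is proved in \cite{MRB22} for the linear equation. It is known that temporal variation can raise the growth rate above that of the time-averaged environment \cite{HSV}, and can inflate sink populations \cite{GH}. Here the comparison is with the \emph{best} steady environment. We know of no earlier determination of the value of \eqref{Q}, even in order of magnitude.

\paragraph{Methods.}
Dimension two is critical for point sources in $\partial_t\theta-\Delta\theta+\theta^2=0$ \cite{BF}, and the logarithmic loss of mass in this case goes back to \cite{GV}. We use a Keller--Osserman barrier and test functions of capacitary type, in the spirit of \cite{BP}. The constant $\kappa$ comes from a bounded variant of Keller's eigenvalue problem \cite{Kel}. The array of pulses acts on the background much as the holes do in \cite{CM}, and Lemma \ref{Lcount} uses a point-picking argument of the kind common in geometric flows. The main new step is to charge each spatial scale to the resources spent in a separate range of values of $\theta$. This is what gives the sharp constant.

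\section{Proof of the upper bounds in Theorems \ref{T1}, \ref{T2} and \ref{T3}}
\subsection{Notation and the cost of growth}
We rescale space by $\sqrt\mu$ and fix a horizon $T$. Then
\begin{equation}\label{eq}
\partial_t\theta-\Delta\theta=\theta(m-\theta)\quad\text{in }U=(0,T)\times\Omega_\mu,\qquad\Omega_\mu=\Omega/\sqrt\mu .
\end{equation}
Averages over $U$ are written $\langle\cdot\rangle$. For points $z=(t,x)$ we use the metric $\varrho(z,z')=\max(|x-x'|,|t-t'|^{1/2})$. Its open balls are $\cB_r(z)$, and $Q_r(z)=\cB_r(z)\cap\{t'\le t\}$ is the backward cylinder.

The symbol $o(1)$ refers to $m_0\to0$. The symbol $o_*(1)$ denotes a quantity that tends to $0$ as $T\to\infty$ and $\mu\to0$, for fixed $m_0$, uniformly over strategies. For instance, the points within a fixed distance of $\partial U$ form a proportion $o_*(1)$ of $U$.

Integrating \eqref{eq} gives
\begin{equation}\label{L2}
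\langle\theta^2\rangle\le\langle m\theta\rangle+1/T\le m_0+1/T .
\end{equation}
Hence $\cD_\mu\le\sqrt{m_0}$, which is the upper bound of Theorem \ref{T2} for $d\ge3$.

The following properties of $\lambda$ are proved in the Appendix.

\begin{lemma}\label{Llam}
Let $0\le v\le1$ on $\R^d$, with $a=\int v\in(0,\infty)$.
\begin{itemize}
\item[(i)] If $d=1$, then $\lambda(2v)\le2a$. If $d\ge3$ and $a$ is small, then $\lambda(2v)=0$.
\item[(ii)] If $d=2$, the minimum in \eqref{kappa} is attained and positive. Moreover $\lambda(2v)\le Ce^{-c/a}$, and $\lambda(sv)\le s^2a/\kappa$ for all $s>0$.
\item[(iii)] Let $d=2$ and $\eta>0$. There is $\e_1>0$ such that, if $0\le\delta\le\e_1$ and $\kappa\lambda((1+\delta)v)\ge(1-\e_1)a$, then $\|v-\one_B\|_{L^1}\le\eta a$ for some disc $B$ with radius in $\mathcal R$.
\end{itemize}
\end{lemma}

Without resources, the density at the top of a cylinder of radius $r$ is $O(r^{-2})$. The next lemma bounds what resources can add. Only those placed where $\theta>r^{-2}$ count.

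\begin{lemma}\label{Lgrowth}
Let $r\ge2$, $Q_r(z)\subset U$ and $\delta\in(0,1]$. Set
\[
v=m\,\one_{Q_r(z)\cap\{\theta>r^{-2}\}},\qquad\Gamma^2=\frac1\delta\Big(\iint v\Big)\exp\Big(2\int\lambda\big((1+\delta)v(t)\big)dt\Big).
\]
Then, with $C=C(d)$,
\[
\theta(z)\le Cr^{-2}(1+\Gamma),\qquad\iint_{Q_{r/2}(z)}\theta\le C\big(r^d+r^{d/2}\Gamma\big).
\]
\end{lemma}
\begin{proof}
Take a cut-off $0\le\chi\le1$, equal to $1$ on $Q_{r/2}(z)$ and to $0$ near the bottom and the side of $Q_r(z)$, with $|\nabla\chi|^2+|\Delta\chi|+|\partial_t\chi|\le Cr^{-2}$. For a constant $A\ge1$, set
\[
\omega=r^2\chi^2/A,\qquad Y=\omega\theta,\qquad y=(Y-1)_+ .
\]
On $\{Y>1\}$ we have $\omega>1$ and $\theta>r^{-2}$, so that $m=v$ and
\[
\partial_tY-\Delta Y+2\nabla\log\omega\cdot\nabla Y=vY-\frac{Y^2}\omega+\Big(\frac{\partial_t\omega-\Delta\omega}{\omega}+2|\nabla\log\omega|^2\Big)Y .
\]
The last bracket and $\Delta\log\omega$ are both bounded in absolute value by $C/(A\omega)$. Multiply by $y$ and integrate in space. The drift term becomes $-\int y^2\Delta\log\omega$. Since $Y^2y\ge Yy\ge y^2$, the term $-\int Y^2y/\omega$ absorbs both error terms once $A=A(d)$ is large. Therefore
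\[
\frac12\frac d{dt}\int y^2\le\int v(y^2+y)-\int|\nabla y|^2\le\lambda\big((1+\delta)v\big)\int y^2+\frac1{4\delta}\int v .
\]
As $y$ vanishes initially, Gronwall's lemma gives $\|y(t)\|_{L^2}\le\Gamma$. On $Q_{r/2}(z)$ we have $\theta\le Ar^{-2}(1+y)$, which yields the second estimate. The first follows from the local bound $\theta(z)\le C\|\theta\|_{L^2(Q_1(z))}$ for nonnegative solutions of $\partial_t\theta-\Delta\theta\le\theta$.
\end{proof}

\subsection{The upper bound in Theorem \ref{T1}}\label{Splane}
Let $d=2$. Fix an integer $K\ge6$ and $\delta\in(0,1/10]$. Throughout, $m_0$ is small depending on $K$ and $\delta$. Put
\[
\cL=\tfrac12\log(1/m_0),\qquad\Lambda=\cL/K,\qquad\ell_j=e^{j\Lambda/2},\qquad h_j=\ell_j^{-2},
\]
and consider the set of high density
\[
H=\{z\in U:\ \theta(z)\ge h_1,\ \cB_{\ell_K}(z)\subset U\}.
\]
For $2\le j\le K-2$, let $Z_j$ be a maximal subset of $H$ whose points are at mutual distance at least $2\ell_j$. The balls $\cB_{\ell_j}(z)$, $z\in Z_j$, are disjoint, and the doubled balls cover $H$. Let $N=\sum_j\#Z_j$.

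\paragraph{Main idea.}
We bound $N$ by the amount of resources, and then the population by $N$.

\paragraph{Step 1: counting.}
Call a pair $(j,z)$ with $z\in Z_j$ \emph{expensive} if $\iint_{\cB_{\ell_j}(z)}m>\cL^2$. There are at most $Km_0|U|/\cL^2$ such pairs.

\begin{lemma}\label{Lcount}
If $(j,z)$ is not expensive, there is a function $0\le v_{j,z}\le m$, supported in $\cB_{\ell_j}(z)\cap\{h_j<\theta\le h_{j-1}\}$, such that
\begin{equation}\label{ign}
\int\lambda\big((1+\delta)v_{j,z}(t)\big)dt\ge(1-\delta)\Lambda .
\end{equation}
\end{lemma}
\begin{proof}
Write $z=(t_0,x_0)$ and $r=\ell_j\cL^{-3}$. Call a point $z'$ \emph{high} if $\theta(z')\ge h_{j-1}$. Note that $z$ is high.

Let $z'$ be high, with $\cB_r(z')\subset U$. Apply Lemma \ref{Lgrowth} at $z'$ with $\delta=1$ and radius $C_1\ell_{j-1}\le r$, where $C_1$ is a large constant. It gives $\Gamma\ge1$. By Lemma \ref{Llam}(ii), $\iint_{\cB_r(z')}m\ge c$ for an absolute constant $c>0$.

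Consider the shells
\[
\{t\le t_0,\ 3kr\le\varrho(\cdot,z)\le(3k+1)r\},\qquad1\le k\le\cL^3/4 .
\]
Balls of radius $r$ centred in different shells are disjoint and lie in $\cB_{\ell_j}(z)$. Since $c\lfloor\cL^3/4\rfloor>\cL^2$, some shell contains no high point. Let $\rho$ be its inner radius.

Let $z'$ be an earliest high point of the compact set $\{t\le t_0,\ \varrho(\cdot,z)\le\rho\}$. The cylinder $Q_r(z')$ lies in the union of this set and the shell. Hence $\theta\le h_{j-1}$ on $Q_r(z')$. Let $v_{j,z}$ be the function $v$ of Lemma \ref{Lgrowth} for this cylinder. It has the required support, because $r^{-2}>h_j$. Finally $\iint v_{j,z}\le\cL^2$, so
\[
e^\Lambda\cL^{-6}=r^2h_{j-1}\le C\Big(1+\delta^{-1/2}\cL\exp\int\lambda\big((1+\delta)v_{j,z}(t)\big)dt\Big).
\]
This implies \eqref{ign} for small $m_0$.
\end{proof}

The functions $v_{j,z}$ have disjoint supports. For equal $j$ this is because the balls are disjoint, and for different $j$ because the ranges of $\theta$ are disjoint. Hence
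\begin{equation}\label{disj}
\sum v_{j,z}\le m .
\end{equation}
By \eqref{ign} and Lemma \ref{Llam}(ii), $\iint v_{j,z}\ge(1-\delta)(1+\delta)^{-2}\kappa\Lambda$. Adding the expensive pairs, we obtain
\begin{equation}\label{N}
N\le(1+C\delta)\frac{m_0|U|}{\kappa\Lambda},
\end{equation}
where $C$ is absolute.

\paragraph{Step 2: the test function.}
\begin{proposition}\label{Ptest}
With an absolute constant $C$,
\[
\langle\theta\rangle\le\frac{1+C\delta}{K-3}\Big(\frac{8\pi N}{\Lambda|U|}\Big)^{1/2}+o(1)\frac{\sqrt{m_0}}{\cL}+o_*(1).
\]
\end{proposition}
\begin{proof}
Define
\[
D(t,x)=\log|t|+\int_0^{|x|^2/4|t|}\frac{1-e^{-s}}s\,ds .
\]
This function extends smoothly to $\R^3\setminus\{0\}$. With $\varrho=\varrho(\cdot,0)$, it satisfies $|D-2\log\varrho|\le C$, $|\nabla D|\le C/\varrho$ and
\[
(\partial_t+\Delta)D=g:=\frac2te^{-|x|^2/4t}\,\one_{\{t>0\}} .
\]
In the variables $t>0$ and $\xi=x/\sqrt t$, the function $D-\log t$ depends only on $\xi$. Therefore, on $A_j=\{j\Lambda\le D\le(j+1)\Lambda\}$,
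\begin{equation}\label{cap}
\iint_{A_j}g^2=\Lambda\int_{\R^2}4e^{-|\xi|^2/2}d\xi=8\pi\Lambda,\qquad\iint_{A_j}|\nabla D|^4\le C\Lambda .
\end{equation}
Choose a smooth function $\sigma$ with $\sigma=0$ on $(-\infty,\delta]$, $\sigma=1$ on $[1-\delta,\infty)$ and $0\le\sigma'\le1+3\delta$. Since $\sigma\ge0$ and $\sigma''$ is bounded, $\sigma'^2\le C_\delta\sigma$. Set
\[
\phi_j=\min_{z\in Z_j}\sigma\Big(\frac{D(\cdot-z)}\Lambda-j\Big),\qquad\phi=\frac1{K-3}\sum_{j=2}^{K-2}\phi_j ,
\]
with $\phi=1$ if $H$ is empty. Then $\phi_j=0$ within distance $\ell_je^{\delta\Lambda/4}$ of $H$, and $\phi_j=1$ beyond distance $\ell_{j+1}e^{-\delta\Lambda/4}$. It follows that:
\begin{itemize}
\item near any point, at most one $\phi_j$ is non-constant;
\item $\phi=0$ on $H$;
\item $\phi=1$ on $O=\{z\in U:\varrho(z,H)>\ell_{K-1}\}$, and in particular near $\partial U$.
\end{itemize}
Thus $\phi^2$ is locally the minimum of finitely many smooth functions $\varphi^2$, where
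\[
\varphi=c+\frac1{K-3}\,\sigma\Big(\frac{D(\cdot-z)}\Lambda-j\Big)\quad\text{and }c\ge0\text{ is a constant.}
\]
For such a function, $(\partial_t+\Delta)\varphi^2\le2\varphi f_{j,z}$, with
\[
f_{j,z}=\Big[\Big(\frac{(1+3\delta)\,g}{(K-3)\Lambda}+\frac{C_{K,\delta}}{\Lambda^2}|\nabla D|^2\Big)\one_{\{\delta\le D/\Lambda-j\le1-\delta\}}\Big](\cdot-z).
\]
Taking a minimum only adds a nonpositive measure to the Laplacian. Hence $(\partial_t+\Delta)\phi^2\le2\phi f$ in the sense of distributions, where $f=\max f_{j,z}$ vanishes on $O$. By \eqref{cap},
\[
\iint f^2\le\sum_{j,z}\iint f_{j,z}^2\le(1+o(1))\frac{(1+3\delta)^2\,8\pi N}{(K-3)^2\Lambda}.
\]
Multiply \eqref{eq} by $\phi^2$ and integrate:
\[
\iint\phi^2\theta^2\le\iint2\phi\theta f+\iint\phi^2m\theta+|\Omega_\mu| .
\]
On $U\setminus O$ we use $2\phi\theta f\le\phi^2\theta^2+f^2$. Outside $H$ and a boundary layer we have $\theta<h_1$. Therefore
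\[
\langle\theta^2\one_O\rangle\le\langle f^2\rangle+e^{-\Lambda}m_0+o_*(1).
\]
It remains to treat $U\setminus O$. By \eqref{N} and $m_0=e^{-2K\Lambda}$, its measure is at most $CN\ell_{K-1}^4\le Ce^{-2\Lambda}|U|$. With \eqref{L2}, this gives $\langle\theta\one_{U\setminus O}\rangle\le Ce^{-\Lambda}\sqrt{m_0}+o_*(1)$. The Cauchy--Schwarz inequality on $O$ concludes the proof.
\end{proof}

Insert \eqref{N} into Proposition \ref{Ptest}, and let $T\to\infty$ and $\mu\to0$:
\[
\overline\cD(m_0)\le\Big((1+C\delta)\frac K{K-3}+o(1)\Big)\sqrt{\frac{8\pi}\kappa}\,\frac{\sqrt{m_0}}{\cL}.
\]
Since $K$ and $\delta$ are arbitrary, the upper bound of Theorem \ref{T1} follows.

\subsection{The upper bounds in Theorems \ref{T2} and \ref{T3}}
Three cases remain: arbitrary strategies with $d=1$, and equilibria with $d=2$ or $d=3$. An equilibrium is a time-independent solution of \eqref{eq}. In these three cases set, respectively,
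\[
e(r)=c\log r,\qquad e(r)=c\,r^2/\log r,\qquad e(r)=c\,r^2,
\]
where $c>0$ is small.

Consider the nested dyadic cells $P$ of side $r=2^k$ and duration $r^2$, for $2\le r\le\ell$, where $\ell$ is a power of $2$. To each one attach a cylinder $P^*=Q_{Cr}(z_P)$ with $P\subset Q_{Cr/2}(z_P)$. We discard the cells of size $\ell$ within distance $C'\ell$ of $\partial U$, at a cost $o_*(1)$. Call $P$ \emph{cheap} if $\iint_{P^*}m\le e(r)$.

For a cheap cell, Lemma \ref{Lgrowth} on $P^*$ with $\delta=1$ has $\Gamma^2\le Cr^d$. Indeed, by Lemma \ref{Llam}:
\begin{itemize}
\item in the first case, $\Gamma^2\le c\,r^{4c}\log r$;
\item in the second, $\int v(t)\le c/\log r$, so $\lambda(2v(t))\le Cr^{-2}$;
\item in the third, $\lambda(2v(t))=0$.
\end{itemize}
Hence $\iint_P\theta\le Cr^d$ for every cheap cell.

Start from the cells of size $\ell$, and subdivide each cell that is not cheap, down to size $2$, where we use $\theta\le1$. The cylinders $P^*$ of a given size have bounded overlap. So at most $Cm_0|U|/e(r)$ cells of size $r$ are not cheap, and
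\[
\langle\theta\rangle\le C\ell^{-2}+Cm_0\sum_{r=2^k\le\ell}\frac{r^d}{e(r)}+o_*(1).
\]
The sum is $O(\ell/\log\ell)$, $O(\log^2\ell)$ and $O(\ell)$ in the three cases. We take $\ell$ comparable to $(\log(1/m_0)/m_0)^{1/3}$, $m_0^{-1/2}$ and $m_0^{-1/3}$, respectively, and obtain the stated bounds. The last assertion of Theorem \ref{T3} follows from these and the lower bounds proved next.

\section{Proof of the lower bounds in Theorems \ref{T1} and \ref{T2}}
\subsection{From the torus to $\Omega$}
We construct resources on the torus $\mathbb T_L=\R^d/L\mathbb Z^d$. They are $\tau$-periodic in time and of the form $m^\#=\one_I(t)\one_{B_R}(x)$, where $I$ consists of finitely many intervals per period. Their space-time mean is denoted $\overline{m^\#}$.

\begin{lemma}\label{Ltrans}
Assume that $\overline{m^\#}<m_0$, and that the solution on $\mathbb T_L$ with resources $m^\#$ and $\theta(0)\equiv b\in(0,1)$ satisfies $\theta(\tau)\ge b$. Then $\underline\cD(m_0)\ge b/(1+b\tau)$.
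\end{lemma}
\begin{proof}
By comparison, $\theta(\cdot+k\tau)$ increases with $k$ to a periodic solution $\theta^\#$. Since $m^\#\ge0$, we have $b/(1+b\tau)\le\theta^\#\le1$.

Fix $\e>0$. Comparison with the Dirichlet problem in a ball gives $\rho>0$ with the following property: if $m\equiv1$ on a ball of radius $\rho$, then $\theta\ge1-\e$ at its centre for large times.

Tile $\R^d$ by cubes of side $nL$, and number those whose $\rho$-neighbourhood lies in $\Omega_\mu$. Let $m'=1$ within distance $\rho$ of their faces, $m'=m^\#(t+k\tau/p,x)$ in the rest of the $k$-th cube, and $m'=0$ elsewhere. The Riemann sums of $\one_I$ with step $\tau/p$ converge uniformly in $t$. So, for $p$ and $n$ large and then $\mu$ small, $\fint m'(t)\le m_0$ at all times. We obtain a time-periodic strategy $m\ge m'$ by setting
\begin{equation}\label{top}
m=m'+s(t)(1-m'),\qquad s(t)=\frac{m_0-\fint m'(t)}{1-\fint m'(t)} .
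\end{equation}
After some time $t_*$, $\theta\ge1-\e$ on all the faces. Let $a'=a(1-\e-a)\min\theta^\#$, with $a(t_*)>0$ small. Then $a(t)\theta^\#(t+k\tau/p,x)$ is a subsolution in the $k$-th cube, and lies below $\theta$ on its parabolic boundary. Since $a(t)\to1-\e$ and the cubes fill $\Omega_\mu$ as $\mu\to0$, the lemma follows.
\end{proof}

\subsection{Pulses}
Fix $R$ with $\lambda(\one_{B_R})>0$, and $\lambda'\in(0,\lambda(\one_{B_R}))$.

\begin{lemma}\label{Lpulse}
There are $\rho,\eta_0>0$ with the following property. If $\theta\ge s$ on $B_\rho$ at some time, with $s\in(0,1)$, and $m\ge\one_{B_R}$ for a further time at least $\log(1/s)/\lambda'$, then $\theta\ge\eta_0$ on $B_1$ at the end of that time.
\end{lemma}
\begin{proof}
For $\rho>1$ large, the principal Dirichlet eigenfunction $\zeta$ of $\Delta+\one_{B_R}$ in $B_\rho$ has eigenvalue $\lambda'+\gamma$ with $\gamma\in(0,1)$. Normalise it by $\max\zeta=1$. Then $\min(se^{\lambda't},\gamma)\,\zeta$ is a subsolution, and we take $\eta_0=\gamma\min_{\overline B_1}\zeta$.
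\end{proof}

Fix $\e\in(0,1/10)$. Let $\tau=K_0L^2$, with $K_0$ so large that the heat kernel of $\mathbb T_L$ lies between $(1-\e)L^{-d}$ and $2L^{-d}$ at all times $t\ge\tau/4$. Constants may now depend on $K_0$, and $L$ is large.

Given $\eta>0$ and $N$ times $t_k\in(0,\tau/4]$, let $w$ start from $0$, jump by $\eta\one_{B_1}$ at each $t_k$, and solve $\partial_tw=\Delta w-w^2$ on $\mathbb T_L$ in between.

\begin{lemma}\label{Lregen}
Let $0<M\le\int w(\tau/2)$, and define $b$ by $b^2=(1-4\e)M/(\tau L^d)$. Assume
\begin{equation}\label{small}
b\tau\le\e,\qquad2\eta N|B_1|\tau\le\e L^d,\qquad b+\sup w\le\eta_0 .
\end{equation}
If the solution with $\theta(0)\equiv b$ satisfies $\theta(t_k)\ge\eta_0$ on $B_1$ for every $k$, then $\theta(\tau)\ge b$.
\end{lemma}
\begin{proof}
Between the jumps, $u=b/(1+bt)+e^{-2bt}w$ satisfies $\partial_tu-\Delta u+u^2\le0$. At a jump it changes only on $B_1$, where it stays below $\eta_0\le\theta$. Hence $\theta\ge u$.

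For $t\ge\tau/2$, comparison with the heat equation gives $w\le2\eta N|B_1|L^{-d}\le\e/\tau$. Therefore $w(\tau)\ge e^{-\e}e^{\tau\Delta/2}w(\tau/2)\ge(1-2\e)ML^{-d}$, and
\[
\theta(\tau)\ge b-b^2\tau+(1-2\e)^2ML^{-d}\ge b.\qedhere
\]
\end{proof}

In each dimension we check \eqref{small} and use Lemma \ref{Lpulse} to enforce $\theta(t_k)\ge\eta_0$ on $B_1$. Lemmas \ref{Lregen} and \ref{Ltrans} then give $\underline\cD(m_0)\ge b/(1+\e)$ whenever $\overline{m^\#}<m_0$. The first pulse always occupies $[0,t_0]$, with $t_0=\log(1/b)/\lambda'$. The values of $M$ below do not depend on $t_0$.

\paragraph{Dimension two.}
Take $R\in\mathcal R$ and $\lambda'=\lambda(\one_{B_R})/(1+\e)$. Use a single pulse, with $\eta=(\log L)^{-1/2}$. Let $\mathsf m(s)=\int w(t_0+s)$, so that $\mathsf m'=-\int w^2$.

For $0<s\le\tau$ we have $w(t_0+s)\le\min(\eta,C\eta/s)$. Hence $\mathsf m(1)\ge\eta$ and $\mathsf m(\e s)\le\e^{-C\eta}\mathsf m(s)$. The heat kernel $G$ of the torus satisfies
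\[
\|G(s)\|_{L^2}^2=G(2s,0)\le\frac1{8\pi s}+\frac C{L\sqrt s}\qquad(s\le\tau).
\]
Since $w(t_0+s)\le G((1-\e)s)*w(t_0+\e s)$, Young's inequality yields
\[
\Big(\frac1{\mathsf m}\Big)'(s)\le\e^{-2C\eta}\Big(\frac1{8\pi(1-\e)s}+\frac C{L\sqrt s}\Big).
\]
Integrate from $s=1$. As $\eta\to0$ and $1/\eta$ is negligible compared with $\log L$, we may take $M=(1-2\e)\,8\pi/\log L^2$ for large $L$. Then \eqref{small} holds, and
\[
b^2=\frac{(1-4\e)(1-2\e)\,8\pi}{K_0L^4\log L^2},\qquad\overline{m^\#}=\frac{\pi R^2t_0}{K_0L^4}\le(1+2\e)\frac{\kappa\log L^2}{K_0L^4}.
\]
Choose $L$ so that $m_0=(1+3\e)\kappa\log L^2/(K_0L^4)$. Then $\log L^2\sim\frac12\log(1/m_0)$, and
\[
b^2\ge(1-C\e)\frac{32\pi}\kappa\frac{m_0}{\log^2(1/m_0)}
\]
with $C$ absolute. This completes the proof of Theorem \ref{T1}.

\paragraph{Dimension one.}
Take $\e=1/20$ and a single pulse, with $\eta=\eta_1/L$ for a small constant $\eta_1$. Since $\int w^2(t_0+s)\le C\eta^2s^{-1/2}$, the mass lost before time $\tau$ is at most $C\eta_1\eta$. The mass injected is $2\eta$, so we may take $M=\eta$. Then $b$ is a constant multiple of $L^{-2}$, condition \eqref{small} holds if $\eta_1$ is small, and $\overline{m^\#}\le CL^{-3}\log L$. We conclude by taking $L^3=C'\log(1/m_0)/m_0$ with $C'$ large.

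\paragraph{Dimension $d\ge3$.}
Take $\e=1/20$ and $N=2^n\in[\log L,2\log L)$. Let $A\ge5$ be a large constant. For $k=\sum_{i<n}k_i2^i$ with $k_i\in\{0,1\}$, set
\[
t_k=t_0+\sum_{i<n}k_iA^{i+1}.
\]
If $k$ is an odd multiple of $2^i$, the gap $g_k=t_k-t_{k-1}$ lies in $[A^{i+1}/2,A^{i+1}]$.

\emph{Cost.} Suppose that $\theta(t_{k-1})\ge\eta_0$ on $B_1$, and lift the solution to $\R^d$. The function $\|e^{s\Delta}\one_{B_1}\|_\infty$ is integrable in $s$, so $\theta(t_{k-1}+s)\ge c\,e^{s\Delta}\one_{B_1}$. In particular $\theta(t_{k-1}+s)\ge c\,g_k^{-d/2}$ on $B_\rho$ for $1\le s\le g_k$. By Lemma \ref{Lpulse}, a pulse on $[t_k-C_1\log g_k,t_k]$ restores $\theta(t_k)\ge\eta_0$ on $B_1$. The constant $C_1$ does not depend on $A$, and we fix $A$ so large that $C_1\log g_k\le g_k-1$. The total duration of the pulses is at most
\[
t_0+C\sum_{i<n}2^{n-i}(i+1)\le t_0+CN .
\]

\emph{Yield.} We have $w\le\eta\sum_kW_k$, where $W_k=e^{(t-t_k)\Delta}\one_{B_1}$ on $\mathbb T_L$ for $t\ge t_k$, and $W_k=0$ before. The bound $W_k\le C(1+t-t_k)^{-d/2}+CL^{-d}$ gives $\sup w\le C\eta$ and
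\[
\int_0^\tau\!\!\int W_kW_l\le C(1+|t_k-t_l|)^{-1/2}+CL^{2-d}.
\]
For fixed $k$, there are $2^i$ indices $l$ whose highest digit differing from that of $k$ is the $i$-th. They satisfy $|t_k-t_l|\ge A^{i+1}/2$. Since $\sum_i2^iA^{-i/2}<\infty$, we get $\iint w^2\le C\eta^2N$. For a small constant $\eta$ we may thus take $M=\eta N|B_1|/2$.

Now $b^2=cNL^{-d-2}$ and $t_0\le CN$. All the $t_k$ are bounded by a power of $\log L$, and \eqref{small} holds for large $L$. Moreover $\overline{m^\#}\le CNL^{-d-2}$. We choose $L$ so that this last bound is smaller than $m_0$ and comparable to it. Then $b\ge c\sqrt{m_0}$, which completes the proof of Theorem \ref{T2}.

\section{Proof of Theorem \ref{T4}}
We keep the notation of Section \ref{Splane}. We take $T$ large, along a sequence that realises the upper limit defining $J_\mu(m)$. By Theorem \ref{T1}, $\cD_\mu\ge(1-o(1))\sqrt{8\pi m_0/\kappa}\,/\cL$ once $\mu$ is small.

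\paragraph{Proof of (i).}
Let $\e_1$ be given by Lemma \ref{Llam}(iii) for $\eta/2$, and let $\e'>0$. If $\e$, $\delta$ and $1/K$ are small enough, the hypothesis and Proposition \ref{Ptest} give
\[
\kappa\Lambda N\ge(1-\e'/2)\,m_0|U| .
\]
Expensive pairs contribute $o(1)m_0|U|$ to the left-hand side. Write $v_i$ for the functions of Lemma \ref{Lcount}. By \eqref{ign}, for small $\delta$,
\[
\sum_i\int\kappa\lambda\big((1+\delta)v_i(t)\big)dt\ge(1-\e')m_0|U| .
\]
Put $a_i(t)=\int v_i(t)$ and $e_i(t)=(1+\delta)^2a_i(t)-\kappa\lambda((1+\delta)v_i(t))$. By Lemma \ref{Llam}(ii), $e_i\ge0$. Together with \eqref{disj}, this yields
\[
\sum_i\int e_i\,dt+\iint\Big(m-\sum_iv_i\Big)\le C(\e'+\delta)\,m_0|U| .
\]
Take $\delta\le\e_1$. When $a_i(t)>0$ and $e_i(t)\le\e_1a_i(t)$, Lemma \ref{Llam}(iii) allows us to replace $v_i(t)$ by the characteristic function of an optimal disc, with an $L^1$ error at most $\eta a_i(t)/2$. Otherwise we replace it by $0$, with an error $a_i(t)\le e_i(t)/\e_1$. The total error is at most
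\[
\big(\eta/2+C(\e'+\delta)/\e_1\big)m_0|U| .
\]
This is less than $\eta m_0|U|$ for small $\e'$ and $\delta$, and (i) follows by scaling back.

\paragraph{Proof of (ii).}
Take $K=6$ and $\delta=1/10$, and let $\alpha\in(0,1)$. We may assume that $\partial_tm$ is a measure, and we write $\mathcal V_T=|\partial_tm|(U)/|U|$. At most $3\mathcal V_T|U|/\alpha$ pairs $(j,z)$ satisfy $|\partial_tm|(\cB_{\ell_j}(z))>\alpha$.

Consider any other pair that is not expensive. At almost every time, the mass of $m$ in the section of $\cB_{\ell_j}(z)$ is at most $\alpha+\cL^2/\ell_j^2\le2\alpha$. By Lemma \ref{Llam}(ii),
\[
\lambda(2v_{j,z}(t))\le\gamma(\alpha)\int v_{j,z}(t),\qquad\gamma(\alpha)=\sup_{a\le2\alpha}\frac{Ce^{-c/a}}a\xrightarrow[\alpha\to0]{}0 .
\]
Hence \eqref{ign} gives $\iint v_{j,z}\ge\Lambda/(2\gamma(\alpha))$. By \eqref{disj},
\[
\frac N{|U|}\le\frac{3\mathcal V_T}\alpha+\frac{2\gamma(\alpha)m_0}\Lambda+\frac{6m_0}{\cL^2}.
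\]
On the other hand, the hypothesis and Proposition \ref{Ptest} give $N/|U|\ge c\,\eta^2m_0/\cL$. We choose $\alpha$ small in terms of $\eta$, and obtain $\mathcal V_T\ge c'm_0/\cL$. This proves (ii).

For sharpness, consider the planar strategy of Section 3, with $\e$ small in terms of $\eta$. Each disc is switched on for a time $t_0\ge c\log(1/m_0)$ and then switched off. So $m'$ has relocation rate at most $2m_0/t_0$. The correction \eqref{top} changes this bound by at most a constant factor.\qed

\section{Conclusion: scope of the results and open cases}
For scarce resources, the best use of a large habitat of dimension at most three is not an equilibrium. A steady patch spends most of its resources on a population that is already saturated, while a pulse is withdrawn before this happens. The boundary condition plays almost no role. In the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T4} it enters only through the sign of the flux, so these theorems also hold with Dirichlet or absorbing Robin conditions.

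Our results are asymptotic, with $\mu\to0$ first and then $m_0\to0$. For $d\ne2$ we obtain the order of the optimum but not its constant. We do not decide whether equilibria become optimal for \eqref{Q} when $m_0$ is close to $1$ or when $\mu$ is large.

\appendix
\section{Proof of Lemma \ref{Llam}}
(i) Let $\|\zeta\|_{L^2}=1$. If $d=1$, then $\int2v\zeta^2\le2a\|\zeta'\|_{L^2}\le a^2+\|\zeta'\|_{L^2}^2$. So $\lambda(2v)\le\min(a^2,2)\le2a$. If $d\ge3$, use $\|v\|_{L^{d/2}}\le a^{2/d}$ and Sobolev's inequality.

(ii) For $p\ge2$, the planar Gagliardo--Nirenberg inequality reads $\|\zeta\|_{L^{2p}}^2\le CpX^{1-1/p}$, where $X=\|\nabla\zeta\|_{L^2}^2$ and $C$ is absolute. By H\"older's inequality,
\[
\lambda(2v)\le\sup_{X>0}\big(Cp\,(aX)^{1-1/p}-X\big)\le(Cp)^pa^{p-1}.
\]
For small $a$, take $p=1/(Cea)$. This gives $\lambda(2v)\le Ce^{-c/a}$, an estimate that is trivial for the other values of $a$. The ratio in \eqref{kappa} is thus continuous and tends to infinity as $R\to0$ and as $R\to\infty$, so its minimum is attained and positive. If $\pi R^2=a$, Schwarz symmetrisation and scaling give
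\[
\lambda(sv)\le\lambda(s\one_{B_R})=s\lambda(\one_{B_{R\sqrt s}})\le s^2a/\kappa .
\]

(iii) Let $\delta_n\to0$, and let $v_n$ have mass $a_n$ and satisfy
\[
\lambda_n:=\lambda((1+\delta_n)v_n)\ge(1-1/n)\,a_n/\kappa .
\]
It suffices to show that a subsequence of translates of $v_n$ converges in $L^1$ to the characteristic function of an optimal disc.

By (ii) and $\lambda_n\le2$, we may assume that $a_n\to a\in(0,\infty)$ and $\lambda_n\to a/\kappa$. The normalised positive ground states $\zeta_n$ are bounded in $H^1(\R^2)$. They do not tend to $0$ in $L^4$, because $\lambda_n\le2\sqrt{a_n}\|\zeta_n\|_{L^4}^2$. By Lions' lemma \cite{Lions}, after translations and extraction, $\zeta_n\rightharpoonup\zeta\ne0$ in $H^1$ and $v_n\rightharpoonup v$ weakly-$*$ in $L^\infty$. In the limit, $\Delta\zeta+v\zeta=(a/\kappa)\zeta$. Hence
\[
a/\kappa\le\lambda(v)\le\Big(\int v\Big)\Big/\kappa\le a/\kappa ,
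\]
and equality holds throughout the symmetrisation in (ii). In particular, the disc of area $a$ is optimal and the rearrangement of $\zeta$ is its ground state. That ground state has no critical point other than the origin. By \cite{BZ}, $\zeta$ is a translate of it, and then $v=\one_B$ for a disc $B$ of area $a$. Finally $\|v_n-\one_B\|_{L^1}=a_n+a-2\int_Bv_n\to0$.\qed

\end{document}
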